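# The low-SNR capacity of peak-limited fading channels from one Gaussian integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Lapidoth–Wang formula for the low-SNR capacity of a peak-limited non-coherent Gaussian fading channel with memory. Both bounds come from one exact expression for the mutual information. The converse discards two non-negative terms. Achievability shows that these terms are negligible, using Jensen's inequality and one Gaussian integral. The proof needs neither prediction theory nor a general small-signal expansion of mutual information. It also removes an absolute-summability hypothesis from the known result on IID inputs.

## 1. The theorem

After dividing the input by the peak amplitude $A$ and the output by the noise standard deviation $\sigma$, the channel is

$$Y_k=\sqrt\rho\,H_kX_k+Z_k,\qquad |X_k|\le 1,\qquad \rho=\mathrm{SNR}=A^2/\sigma^2 .$$

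The noise $\{Z_k\}$ is IID $\mathcal N_{\mathbb C}(0,1)$. The fading $\{H_k\}$ is a stationary, zero-mean, unit-variance, circularly symmetric Gaussian process with autocorrelation $R(m)=\mathsf E[H_{k+m}\overline{H_k}]$. The input, fading and noise are independent. The capacity, in nats, is

$$C(\rho)=\lim_{n\to\infty}\frac1n\sup I(X_1^n;Y_1^n),$$

where the supremum is over all input laws that obey the peak constraint.

Assume that the fading has a spectral density $f\in L^2[-\frac12,\frac12]$. Using Parseval's identity, put

$$\lambda=\int_{-1/2}^{1/2}f^2=\sum_{m\in\mathbb Z}|R(m)|^2,\qquad \phi=\frac{\lambda-1}{2}=\sum_{m\ge1}|R(m)|^2 .$$

**Theorem** ([1, Theorem 1]).

$$\lim_{\rho\downarrow0}\frac{C(\rho)}{\rho^2}\;=\;c\;:=\;\max_{0\le a\le1}\frac{\lambda a-a^2}{2}\;=\;\begin{cases}(2\phi+1)^2/8,&\phi<1/2,\\ \phi,&\phi\ge1/2.\end{cases}$$

The last equality holds because the maximum is attained at $a=\min\{1,\lambda/2\}$.

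## 2. Previous proofs and what is new

**Previous proofs.** The converse of Lapidoth and Wang [1] uses the chain rule and shows that past inputs of maximal amplitude reveal the most about the present fading. It then applies the Kolmogorov–Szegő prediction formula, an asymptotic expansion of that formula, and the Hajek–Subramanian small-peak expansion [4]. Their achievability proof invokes the second-order expansion of mutual information of Prelov and Verdú [5].

Sethuraman and Hajek [2] obtained the theorem at the same time, and also allowed an average-power constraint. Theirs is the simplest earlier proof I know. Its converse avoids [4], but still needs the reduction to prediction, the Kolmogorov–Szegő formula, and an expansion of the resulting spectral integral. Its achievability part expands the likelihood ratio pointwise and refers to earlier work for the passage to the entropy integrals [2, Appendix I].

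The two works were merged and extended in [3]. That paper also finds the best low-SNR rate of IID inputs, under the stronger hypothesis $\sum_m|R(m)|<\infty$.

**What is new.** The proof below has the same hypotheses as [1], and removes the main external tool from each half.

1. **The converse uses no prediction theory.** It needs only a bound on the trace of the square of a covariance matrix.
2. **Achievability uses no expansion under an entropy integral.** The non-Gaussianity of the output is bounded by an integral that has a closed form. Only a finite determinant then has to be expanded.
3. **The IID result of [3] follows under square-summability alone** (Section 4).

**Credit for ingredients.** The input distribution is that of [1]. Applying $\log(1+t)\ge t-t^2/2$ to covariance eigenvalues is familiar from the fourth-moment bounds of [6, 7]. Computing the second moment of a mixture with two independent copies is a standard device in statistics [8]. Versions of the integral (5) appear in covariance testing [9] and, in one dimension, in covert communication [10]. The proof does not rely on any result from these papers.

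## 3. Proof of the theorem

We write $\mathsf I$ for the identity matrix. The norm of a matrix is its operator norm.

### 3.1 An exact expression

Fix $n$ and any admissible law of $X=(X_1,\dots,X_n)$. Put $Y=(Y_1,\dots,Y_n)$ and $a=\frac1n\mathsf E\|X\|^2\in[0,1]$.

Given $X=x$, the output is $\mathcal N_{\mathbb C}(0,\mathsf I+\rho K_x)$, where $K_x$ is the positive semidefinite matrix with entries $x_j\overline{x_k}R(j-k)$. Since $|x_k|\le1$,

$$\operatorname{tr}K_x=\|x\|^2\le n,\qquad \operatorname{tr}K_x^2=\sum_{j,k}|x_j|^2|x_k|^2|R(j-k)|^2\le\lambda\|x\|^2. \tag{1}$$

Let $\Delta\ge0$ be the relative entropy of the law of $Y$ with respect to $\mathcal N_{\mathbb C}(0,(1+a\rho)\mathsf I)$. Since $\mathsf E\|Y\|^2=n(1+a\rho)$, we have $h(Y)=n\log(\pi e(1+a\rho))-\Delta$. Subtracting the Gaussian entropy $h(Y|X)$ gives

$$I(X;Y)=n\log(1+a\rho)-\mathsf E\log\det(\mathsf I+\rho K_X)-\Delta. \tag{2}$$

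For $t\ge0$ we have $0\le\log(1+t)-t+t^2/2\le t^3/3$. Apply this to $a\rho$ and to each eigenvalue of $\rho K_X$, noting that $\operatorname{tr}K_X^3\le(\operatorname{tr}K_X)^3\le n^3$. The linear terms cancel because $\mathsf E\operatorname{tr}K_X=na$. Hence

$$I(X;Y)=\frac{\rho^2}{2}\left(\mathsf E\operatorname{tr}K_X^2-na^2\right)+r_1-r_2-\Delta, \tag{3}$$

where $0\le r_1\le n\rho^3/3$ and $0\le r_2\le n^3\rho^3/3$.

### 3.2 Converse

Discard $r_2$ and $\Delta$ from (3), and use (1):

$$\frac1nI(X;Y)\le\frac{\rho^2}{2}(\lambda a-a^2)+\frac{\rho^3}{3}\le c\rho^2+\frac{\rho^3}{3}.$$

This holds for every $n$ and every admissible input. Therefore $C(\rho)\le c\rho^2+\rho^3/3$.

### 3.3 Achievability

**Lemma.** Fix $n$ and an admissible input law with $\mathsf EK_X=a\mathsf I$. Then $\Delta=O(\rho^4)$ as $\rho\downarrow0$. Consequently, by (3),

$$\lim_{\rho\downarrow0}\frac{I(X;Y)}{\rho^2}=\frac12\left(\mathsf E\operatorname{tr}K_X^2-na^2\right). \tag{4}$$

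*Proof.* Take $\rho<1/n$. Write $g_M$ for the density of $\mathcal N_{\mathbb C}(0,\mathsf I+M)$. The vector $Y/\sqrt{1+a\rho}$ has density $p=\mathsf E\,g_M$, where $M$ is the random Hermitian matrix

$$M=\frac{\rho\,(K_X-a\mathsf I)}{1+a\rho},\qquad \mathsf EM=0,\qquad \|M\|\le n\rho<1 .$$

Relative entropy is unchanged by rescaling, so $\Delta=\int p\log(p/g_0)$.

Let $M'$ be an independent copy of $M$, and put $B=(\mathsf I+M)^{-1}+(\mathsf I+M')^{-1}-\mathsf I$. Both inverses exceed $\frac12\mathsf I$, so $B$ is positive definite. Multiplying out gives $(\mathsf I+M)B(\mathsf I+M')=\mathsf I-MM'$. Since $\pi^{-n}\int_{\mathbb C^n} e^{-y^*By}\,dy=1/\det B$, it follows that

$$\int\frac{g_Mg_{M'}}{g_0}=\frac{\pi^{-n}\int e^{-y^*By}\,dy}{\det(\mathsf I+M)\det(\mathsf I+M')}=\frac1{\det(\mathsf I-MM')}. \tag{5}$$

The dimension is fixed and $\|MM'\|\le n^2\rho^2$. So the right side equals $1+\operatorname{tr}(MM')+O(\rho^4)$, with a constant depending only on $n$. By independence, $\mathsf E[MM']=(\mathsf EM)^2=0$. Jensen's inequality and the identity $p^2=\mathsf E[g_Mg_{M'}]$ now give

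$$0\le\Delta\le\log\int\frac{p^2}{g_0}=\log\mathsf E\,\frac1{\det(\mathsf I-MM')}=O(\rho^4).\qquad\square$$

Fix $a\in[0,1]$ and $n$. Take $X=U\cdot(S_1,\dots,S_n)$, where $U$ is Bernoulli$(a)$, the $S_k$ are uniform signs, and all are independent. Then $\mathsf EK_X=a\mathsf I$. By (1), $\mathsf E\operatorname{tr}K_X^2=na\lambda_n$, where

$$\lambda_n=\frac1n\sum_{j,k=1}^n|R(j-k)|^2=\sum_{|m|<n}\Big(1-\frac{|m|}n\Big)|R(m)|^2 .$$

By monotone convergence, $\lambda_n\uparrow\lambda$.

If $X'$ and $X''$ are independent consecutive input blocks with outputs $Y'$ and $Y''$, then

$$I(X',X'';Y',Y'')=I(X';Y',Y'')+I(X'';Y',Y'',X')\ge I(X';Y')+I(X'';Y''). \tag{6}$$

(With stationarity, this superadditivity also shows that the limit defining $C$ exists.) Sending independent copies of $X$ in consecutive blocks therefore gives $C(\rho)\ge\frac1nI(X;Y)$. By (4),

$$\liminf_{\rho\downarrow0}\frac{C(\rho)}{\rho^2}\ge\frac{\lambda_na-a^2}{2}.$$

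Let $n\to\infty$ and maximize over $a$. The resulting lower bound is $c$, which matches the converse. $\blacksquare$

The proof also recovers the inputs described in [1]. For $\phi\ge1/2$ the best choice is $a=1$, which gives IID signs at full amplitude. For $\phi<1/2$, capacity is approached by IID signs with a block-constant on–off amplitude of duty cycle $\phi+1/2$.

## 4. Average-power constraints and IID inputs

This section is not needed for the theorem. Add the constraint $\mathsf E|X_k|^2\le1/\beta$, where $\beta\ge1$. Its only effect on Section 3 is to restrict $a$ to $[0,1/\beta]$. This recovers the more general formula of [2, 3], in which the limit is $\max_{0\le a\le1/\beta}(\lambda a-a^2)/2$.

Now let $J_n$ be the supremum of $I(X_1^n;Y_1^n)$ over IID inputs obeying both constraints. By (6), $J_N\ge\lfloor N/n\rfloor J_n$. Hence $C_{\rm IID}(\rho):=\lim_nJ_n/n$ exists and equals $\sup_nJ_n/n$.

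**Corollary.** Under the hypothesis $f\in L^2$ alone,

$$\lim_{\rho\downarrow0}\frac{C_{\rm IID}(\rho)}{\rho^2}=\max_{0\le a\le1/\beta}\frac{a+(\lambda-2)a^2}{2}. \tag{7}$$

In particular, for $\beta=1$, IID inputs attain the coefficient $c$ if and only if $\phi=0$ or $\phi\ge1/2$.

*Proof.* For an IID input with $\mathsf E|X_1|^2=a$, equation (1) gives

$$\frac1n\mathsf E\operatorname{tr}K_X^2=\mathsf E|X_1|^4+(\lambda_n-1)a^2\le a+(\lambda_n-1)a^2. \tag{8}$$

By (3) and $\lambda_n\le\lambda$,

$$\frac1nI(X;Y)\le\frac{\rho^2}2\left(a+(\lambda-2)a^2\right)+\frac{\rho^3}3,$$

which is the upper bound in (7).

For the lower bound, let the $X_k$ take the values $1,-1,0$ with probabilities $a/2,\,a/2,\,1-a$. Then (8) is an equality and $\mathsf EK_X=a\mathsf I$. Apply (4), let $n\to\infty$, and maximize over $a$.

Finally, the function maximized in (7) equals $(\lambda a-a^2)/2-\phi\,a(1-a)$. On $[0,1]$, the first term has the unique maximizer $a=\min\{1,\phi+1/2\}$. For $\beta=1$, the maximum in (7) thus equals $c$ exactly when $\phi\,a(1-a)$ vanishes at that point, that is, when $\phi=0$ or $\phi\ge1/2$. $\square$

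Formula (7) is given in [3] for absolutely summable $R$, a condition that forces $f$ to be continuous. The corollary also covers, for example, a flat band-limited Doppler spectrum.
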